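\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Env}{Env} \DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dvs}{div} \DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\VolB}{\Vol_{\mathrm{BdFF}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On the Volume Gap for Isolated Gorenstein Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Zhang's theorem that the non-zero volumes of isolated Gorenstein singularities of a fixed dimension are bounded away from zero. The original proof rests on the DCC theorem of Hacon, McKernan and Xu. We replace that theorem by a short induction whose last step is Dirichlet's approximation theorem. No ACC or DCC theorem, effective birationality theorem or invariance of plurigenera is used.
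\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)$ be a normal isolated singularity. Boucksom, de Fernex and Favre \cite{BdFF} attach to it a non-negative number $\VolB(X,0)$, which for $\Q$-Gorenstein $X$ vanishes exactly when $X$ is log canonical. Motivated by a result of Ganter for surfaces \cite{Gan}, they ask whether its positive values on Gorenstein singularities of a given dimension stay away from zero. Zhang answers this in \cite[Theorem 1.1]{Zha}, and the purpose of this paper is to prove his theorem by simpler means.

\begin{theorem}[See Theorem \ref{main}]\label{intro1}
For every $n\geqslant 2$ there is $v_n>0$ such that every normal isolated Gorenstein singularity $(X,0)$ of dimension $n$ has either $\VolB(X,0)=0$ or $\VolB(X,0)\geqslant v_n$.
\end{theorem}

Zhang applies adjunction on the log canonical modification of $X$. This takes a few lines, and we follow it in Section \ref{local}. All of the uniformity then has to come from the following statement.

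\begin{theorem}[See Corollary \ref{volume}]\label{intro2}
For projective log canonical pairs $(V,\Delta)$ of dimension $d$, with $K_V+\Delta$ ample and with coefficients in $\{1-\frac1k\mid k\geqslant1\}\cup\{1\}$, the numbers $(K_V+\Delta)^d$ are bounded away from zero.
\end{theorem}

At this point \cite{Zha} quotes the DCC for volumes \cite[Theorem 1.3]{HMX14}, and we know of no earlier proof of Theorem \ref{intro1} that avoids it. That theorem is established by a joint induction with the ACC for log canonical thresholds, the ACC for numerically trivial pairs and an upper bound for volumes. It also builds on the deformation invariance of log plurigenera and on the DCC in birationally bounded families \cite{HMX13}. The induction in \cite{HMX14} does not stay within the coefficients $1-\frac1k$, because the boundaries it puts on log canonical centers involve log canonical thresholds.

We will prove Theorem \ref{intro2} without any of these results. As in \cite{Tsu,HM,Tak,HMX13}, the plan is to pass either to a log canonical center or to a bounded birational model. Two observations make both cases short. Write $P=K_V+\Delta$.
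\begin{enumerate}
\item On a log canonical center $F$, the \emph{denominators} of $P|_F$ provide a suitable boundary. Its coefficients are again of the form $1-\frac1k$, so thresholds never enter the induction (Lemma \ref{center}).
\item If $P$ is very small on a bounded model, then Dirichlet's theorem rounds a bounded multiple $qP$ to a numerically trivial integral divisor $G$. Since prime divisors on $V$ have log discrepancies of the form $\frac1k$, integrality forces $G\geqslant qP$ on $V$. This is absurd (Proposition \ref{round}).
\end{enumerate}

Beyond textbook material, we use basic properties of the volume from \cite{BdFF}, the existence of log canonical models \cite{BCHM,OX} and Kawamata's subadjunction. The earlier proof needs these too, and none of them asserts a uniform bound. We do not recover the DCC, and our constants are not explicit.

Several ideas are borrowed. Lemma \ref{gap} is a variant of the gap argument of Ein, K\"uchle and Lazarsfeld \cite{EKL}. The use of a covering family to get bigness in Lemma \ref{center} is as in \cite{HMX14}, and the bounded model in Proposition \ref{round} is constructed along the lines of \cite{HMX13}. Lemma \ref{dirichlet} is modeled on Hensley's argument for lattice simplices \cite{Hen}. Playing Diophantine approximation against the integrality of a divisor is also familiar from Shokurov's work on flips \cite{Sho}.

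\section{Preliminaries}

All varieties are defined over $\mathbb{C}$. We follow the terminology of \cite{KM}, except that $a(E;V,\Delta)$ denotes the \emph{log} discrepancy. The normalization of $F$ is written $F^\nu$.

\subsection{$\Q$-divisors}

We write $D\preceq D'$ if $D'-D$ is $\Q$-linearly equivalent to an effective $\Q$-divisor. Let $p:W\to V$ be a birational morphism of normal projective varieties, let $M$ be nef on $W$ and let $L$ be $\Q$-Cartier on $V$. The Negativity Lemma \cite[Lemma 3.39]{KM} gives
\begin{equation}\label{neg}
p_*M\leqslant L\ \Longrightarrow\ M\leqslant p^*L,
\end{equation}
and hence the same implication with $\preceq$. By resolving the base locus, one sees that this also holds if $M$ is a Cartier divisor moving without fixed components.

A $\Q$-divisor is \textbf{standard} if its coefficients have the form $1-\frac1k$ with $k$ a positive integer. For any $\Q$-divisor $D$ we put
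$$\langle D\rangle=\sum_E\Big(1-\frac1{k_E}\Big)E,$$
where $k_E$ is the denominator, in lowest terms, of the coefficient of $E$ in $D$. This standard divisor does not change if an integral divisor is added to $D$. If all coefficients of $D$ are less than $1$, then $D\leqslant\langle D\rangle$. If $\gamma:\tilde V\to V$ is the normalization of a normal variety $V$ in the field $\mathbb{C}(V)(u^{1/N})$, the ramification formula reads
\begin{equation}\label{kummer}
K_{\tilde V}=\gamma^*\big(K_V+\langle\tfrac1N\dvs u\rangle\big).
\end{equation}

\subsection{Seshadri constants}

Let $L$ be an ample $\Q$-divisor on a projective variety $V$ of dimension $d\geqslant1$. The infimum of $L\cdot C/\mult_xC$ over the curves $C$ through $x$ takes the same value $\eps(L)>0$ at all very general points $x$. We call it the \textbf{Seshadri constant} of $L$. We need three elementary facts.
\begin{enumerate}
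\item[(S1)] If $\sigma$ is the blow-up of a very general point $x$, with exceptional divisor $E_x$, then $\sigma^*L-\eps(L)E_x$ is nef. In particular $L^d\geqslant\eps(L)^d$.
\item[(S2)] If $t>\eps(L)$, there are a variety $T$, a smooth morphism $g:T\to V_\reg$ and a flat family of integral curves $C_\tau\subset V$, $\tau\in T$, with $L\cdot C_\tau<t\mult_{g(\tau)}C_\tau$.
\item[(S3)] If $L'$ is ample on a variety birational to $V$, and $L'\preceq L$ after pulling back to a common resolution, then $\eps(L')\leqslant\eps(L)$.
\end{enumerate}
For the first two see \cite[\S1, (3.3), (3.4)]{EKL}; (S2) comes from the countability of the components of the Hilbert scheme. The third is immediate from the definition.

\subsection{Adjunction}

Let $(Y,E)$ be log canonical with $E$ reduced, and let $S$ be a component of $E$. Then
\begin{equation}\label{adj}
(K_Y+E)|_{S^\nu}\sim_\Q K_{S^\nu}+\Delta,
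\end{equation}
where $(S^\nu,\Delta)$ is log canonical and each coefficient of $\Delta$ is $1$ or of the form $1-\frac1k$ \cite[16.6, 17.2]{Kol}.

A subvariety $F$ is a \textbf{log canonical center} of $(V,D)$ if the pair is log canonical at the generic point of $F$, and $F$ is the center of a divisor of log discrepancy $0$. We use Kawamata's subadjunction \cite{Kaw} in the following form.

\begin{theorem}\label{subadj}
Let $V$ be a normal projective variety and $D\geqslant0$ a $\Q$-divisor with $K_V+D$ $\Q$-Cartier. If $F$ is a log canonical center of $(V,D)$ and $L$ is an ample $\Q$-divisor, then $K_{F^\nu}\preceq(K_V+D+L)|_{F^\nu}$.
\end{theorem}

\begin{proof}
By \cite[Theorem 1.2]{FH}, $(K_V+D)|_{F^\nu}\sim_\Q K_{F^\nu}+B+M$, where $B$ is an effective $\Q$-divisor and $M$ is the push-forward of a nef $\Q$-divisor on a resolution. Then $M+L|_{F^\nu}$ is the push-forward of a big divisor.
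\end{proof}

\subsection{Diophantine approximation}

\begin{lemma}\label{dirichlet}
Given $r\geqslant0$ and $0<\eta\leqslant\frac12$, there is $Q$ such that for all real $a_1,\ldots,a_r\geqslant0$ there are integers $1\leqslant q\leqslant Q$ and $\ell_1,\ldots,\ell_r$ with
$$|\ell_j-qa_j|<\eta\quad\text{and}\quad\ell_j\leqslant(q+\tfrac12)a_j\qquad\text{for all }j.$$
\end{lemma}

\begin{proof}
When $a_j\geqslant1$, the second condition follows from the first. After subtracting integers from the large $a_j$, we may therefore assume $a\in[0,2]^r$. Fix a point $\alpha$ of this cube. Dirichlet's theorem gives $q\geqslant 1$ and $\ell_j$ with $|\ell_j-q\alpha_j|<\min\{\eta,\alpha_j/2\}$ whenever $\alpha_j>0$. Put $\ell_j=0$ when $\alpha_j=0$. These integers work for all $a$ in a neighborhood of $\alpha$ in the cube, and the cube is compact.
\end{proof}

\subsection{Volume of a singularity}\label{voldef}

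Let $X$ be a normal $\Q$-Gorenstein variety of dimension $n\geqslant2$, smooth away from a point $0$. For a proper birational morphism $f:Y\to X$ with $Y$ normal, let $E_f$ be the reduced exceptional divisor and put $A_{Y/X}=K_Y+E_f-f^*K_X$. These divisors are the traces of a $b$-divisor $A_{\mathcal X/X}$. Its \textbf{nef envelope} $\mathbf N=\Env_{\mathcal X}(A_{\mathcal X/X})$ is the largest relatively nef $b$-divisor below it, and the \textbf{volume} is
$$\VolB(X,0)=-\inf\,(C_1\cdot\ldots\cdot C_n),$$
where the $C_i\geqslant\mathbf N$ run over the relatively nef $\mathbb{R}$-Cartier $b$-divisors lying over $0$. It vanishes when $X$ is log canonical \cite[Theorem A]{BdFF}. The Negativity Lemma extends to nef $b$-divisors \cite[Proposition 2.12]{BdFF}: if $D$ is $\Q$-Cartier on $Y$ and $\mathbf N_Y\leqslant D$, then $\mathbf N\leqslant\overline D$, where $\overline D$ is the $b$-divisor formed by the pullbacks of $D$.

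\section{Projective Case}

We will bound the Seshadri constant of $P=K_V+\Delta$ from below, by induction on $d=\dim V$. The first two lemmas lower the dimension when $P^d$ is large compared with $\eps(P)^d$.

\subsection{Log canonical centers}

\begin{lemma}\label{gap}
Let $P$ be an ample $\Q$-divisor on a normal projective variety $V$ of dimension $d$. Suppose that $\eps(P)<t\leqslant\theta$ and $P^d>((2d)^d\theta)^d$. Then there are a smooth projective variety $W$, a generically finite surjection $\pi:W\to V$ and a surjective morphism $h:W\to T_0$, such that $\pi$ maps each component $F'$ of a general fiber of $h$ birationally onto a subvariety $F$ satisfying:
\begin{enumerate}
\item $0<\dim F<d$ and $\eps(P|_F)<t$;
\item $F\cap V_\reg$ is a log canonical center of $(V_\reg,D)$ for some effective $D\sim_\Q\lambda P$ on $V$ with $\lambda<1/\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
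Put $\theta_j=(2d)^{d-j}\theta$ for $0\leqslant j\leqslant d$. Since $P^d>\theta_0^d$, for $N$ large and divisible $h^0(NP)$ exceeds the rank of the bundle of $\lfloor N\theta_0\rfloor$-jets of $NP$ on $V_\reg$. So there are an affine open set $U\subset V_\reg$ and a non-zero $s\in\mathcal O(U)\otimes H^0(V,NP)$ such that $s_x=s(x,\cdot)$ has order $>N\theta_0$ at $x$, for all $x\in U$. We observe:
\begin{itemize}
\item[$(*)$] Restricting $s$ to a general slice $\{x\}\times V_\reg$ or $U\times\{z\}$ does not change its order at any point of the slice.
\end{itemize}
Indeed, stratify $U\times V_\reg$ by smooth subvarieties along which the order of $s$ is constant. At a point of a stratum, the leading term of $s$ is a form on the normal space. By generic smoothness, a general slice is transverse to all strata.

For an irreducible closed set $\Lambda\subset U\times V$ containing the diagonal, let $N\mu(\Lambda)$ be the order of $s$ at its general point. Among those $\Lambda$ which satisfy
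$$\mu(\Lambda)>\theta_k,\qquad\text{where }k=\dim\Lambda-d,$$
choose one of maximal dimension. The diagonal qualifies by $(*)$, and $k<d$ because $s\neq0$. By maximality,
\begin{equation}\label{max}
\mu(\Lambda')\leqslant\theta_{k+1}\quad\text{for every irreducible closed }\Lambda'\supsetneq\Lambda.
\end{equation}
Let $F$ be any component of the fiber $\Lambda_x\subset V$ over a general $x\in U$. It has dimension $k$.

To prove (1), take the curves $C_\tau$ given by (S2). Let $\Xi$ be any component of $\{(x,\tau)\in U\times T\mid(x,g(\tau))\in\Lambda\}$. It dominates $\Lambda$, since $g$ is smooth. Hence the closure $\Lambda'$ of $\bigcup_{(x,\tau)\in\Xi}\{x\}\times C_\tau$ is irreducible and contains $\Lambda$. Let $\partial$ be a differential operator on $U$ of order at most $N(\theta_k-t)$. For $(x,\tau)\in\Xi$, the section $(\partial s)_x$ of $NP$ has order $>Nt$ at $g(\tau)$. As $NP\cdot C_\tau<Nt\mult_{g(\tau)}C_\tau$, it vanishes on $C_\tau$. Thus all these $\partial s$ vanish on $\Lambda'$. Since $\Lambda'$ dominates $V$, $(*)$ gives $\mu(\Lambda')>\theta_k-t\geqslant\theta_{k+1}$, and so $\Lambda'=\Lambda$ by \eqref{max}. We have shown that $g(\tau)\in\Lambda_x$ implies $C_\tau\subset\Lambda_x$. A general point of $F$ has the form $g(\tau)$ and lies on no other component of $\Lambda_x$, so that $C_\tau\subset F$. This proves (1).

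To prove (2), let $D_0=\frac1N\dvs(s_x)\sim_\Q P$. By $(*)$ and \eqref{max}, in a neighborhood of the generic point of $F$ the multiplicity of $D_0$ is $>\theta_k$ on $F$ and $\leqslant\theta_k/(2d)$ off $F$. The log canonical threshold $\lambda$ of $D_0$ at that point therefore satisfies $\lambda\leqslant d/\theta_k<1/\theta$. Off $F$, the divisor $D=\lambda D_0$ has multiplicity $<1$ in this neighborhood, so it is klt there \cite[Proposition 9.5.13]{Laz}. Hence $F$ is a log canonical center.

Finally, shrink $U$ so that all of this holds for every $x\in U$. The general fiber of $\Lambda\to V$ has dimension $k$, so it meets a general linear section $U_0\subset U$ of codimension $k$. Thus some component of $\Lambda\cap(U_0\times V)$ dominates $V$, and it has dimension $d$ because $\dim U_0=d-k$ and $\dim\Lambda_x=k$. Let $W$ be a resolution of its closure in $\overline{U_0}\times V$, with the two projections as $h$ and $\pi$.
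\end{proof}

\begin{lemma}\label{center}
In Lemma \ref{gap}, suppose that $P=K_V+\Delta$, where $(V,\Delta)$ is klt and $\Delta$ is standard. Then for general $F$ there are a resolution $p:F'\to F^\nu$ and a standard divisor $\Gamma$ on $F'$ with simple normal crossing support, such that $K_{F'}+\Gamma$ is big and
$$p_*(K_{F'}+\Gamma)\preceq(2+\lambda)P|_{F^\nu}.$$
\end{lemma}

\begin{proof}
Fix a rational top form on $V$ and use it to define $K_V$ and $K_W$. Then $P$ is an actual $\Q$-divisor, whose support does not contain the general $F$. Write $\pi^*P=K_W+\Phi$. After blowing up $W$, the support of $\Phi$ has simple normal crossings. Its coefficients are less than $1$, because $(V,\Delta)$ is klt \cite[Proposition 5.20]{KM}. Restricting to a component $F'$ of a general fiber of $h$ gives $P|_{F'}=K_{F'}+\Phi|_{F'}$, with $K_{F'}=K_W|_{F'}$ integral. Put
$$\Gamma=\langle P|_{F'}\rangle=\langle\Phi|_{F'}\rangle\geqslant\Phi|_{F'}.$$
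Then $K_{F'}+\Gamma\geqslant P|_{F'}$ is big, and $p_*\Gamma=\langle P|_{F^\nu}\rangle$.

Now choose $N$ with $NP$ very ample and a general member $H=NP+\dvs u$ of $|NP|$, and put $H'=(1-\frac1N)H$. Let $\gamma:\tilde V\to V$ be the cover obtained by adjoining $u^{1/N}$, and let $\tilde F$ be the normalization of a component of $\gamma^{-1}(F)$ dominating $F$. By Bertini's theorem, on both $V$ and $F^\nu$ the divisor $H$ is reduced and has no component in common with $P$. As $\langle P\rangle=\Delta$, formula \eqref{kummer} gives
$$K_{\tilde V}=\gamma^*(P+H'),\qquad K_{\tilde F}=\gamma^*\big(K_{F^\nu}+\langle P|_{F^\nu}\rangle+H'|_{F^\nu}\big).$$
Since $\gamma$ is \'etale over the generic point of $F$, the image of $\tilde F$ in $\tilde V$ is a log canonical center of $(\tilde V,\gamma^*D)$. Theorem \ref{subadj} with $L=\gamma^*P$ yields
$$K_{\tilde F}\preceq\gamma^*\big((2+\lambda)P+H'\big)|_{\tilde F}.$$
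Push forward to $F^\nu$, divide by the degree and cancel $H'$.
\end{proof}

\subsection{Rounding on a bounded model}

The remaining case needs no induction.

\begin{proposition}\label{round}
Given $d\geqslant2$ and $\kappa>0$, there is $\delta>0$ with the following property. Let $(V,\Delta)$ be a projective klt pair of dimension $d$, with $\Delta$ standard and $P=K_V+\Delta$ ample. If $P^d\leqslant\kappa\,\eps(P)^d$, then $\eps(P)\geqslant\delta$.
\end{proposition}

\begin{proof}
Write $\eps=\eps(P)$ and assume $\eps\leqslant1$. All constants, including those implied by $O(\cdot)$, depend only on $d$ and $\kappa$. Let $p:W\to V$ be a log resolution and write $P_W=p^*P=K_W+\Phi$. Canonical divisors on all models are defined by the same rational form.

\smallskip
\emph{Step 1: a birational image of bounded degree.}
Let $m=\lfloor2d/\eps\rfloor+1$, and let $\sigma$ be the blow-up of any two distinct points $x,y\in W$ outside a suitable countable union of proper subvarieties. By (S1), the divisor $m\sigma^*P_W-d(E_x+E_y)$ is nef and big. Kawamata--Viehweg vanishing gives
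$$H^1\big(\sigma^*(K_W+\lceil mP_W\rceil)-E_x-E_y\big)=0.$$
So $|K_W+\lceil mP_W\rceil|$ separates $x$ and $y$, and hence defines a birational map. After passing to a higher log resolution, its moving part $|H|$ is free and defines a birational morphism $\phi:W\to Z_0\subset\mathbb P^N$. Because $\Delta$ is standard, $\lceil m\Delta\rceil\leqslant(m+1)\Delta$. Thus $p_*H\preceq K_V+\lceil mP\rceil\leqslant(m+1)P$, and $H\preceq(m+1)P_W$ by \eqref{neg}. As both divisors are nef,
\begin{equation}\label{small}
H^d\leqslant(m+1)^dP^d=O(1),\qquad P_W\cdot H^{d-1}\leqslant(m+1)^{d-1}P^d=O(\eps).
\end{equation}

Let $\Sigma$ be the sum of the components of $\Supp\Phi$ not contracted by $\phi$. We bound its degree. Let $S$ be either $W$ or a component of $\Sigma$. By vanishing, $h^0(K_S+jH|_S)$ is a non-zero polynomial in $j\geqslant1$ of degree at most $d$. It is therefore positive for some $j\leqslant d+1$, hence for $j=d+1$. In particular we may choose $R\in|K_W+(d+1)H|$. For a component $S$ of $\Sigma$, the sections of $K_S+(d+1)H|_S$ lift to $R+S$, since $H^1(W,R)=0$. So no component of $\Sigma$ is fixed in $|R+\Sigma|$, and removing the fixed part from $R+\Sigma$ leaves a divisor $M\geqslant\Sigma$. Now $p_*\Sigma\leqslant2\Delta$, and so
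$$p_*M\leqslant2(p_*R+\Delta)\preceq2\big(1+(d+1)(m+1)\big)P.$$
By \eqref{neg} and \eqref{small}, $\Sigma\cdot H^{d-1}\leqslant M\cdot H^{d-1}=O(m\eps)=O(1)$.

\smallskip
\emph{Step 2: a bounded smooth model.}
The degrees of $Z_0$ and $\phi(\Sigma)$ are bounded, and so is $N\leqslant\deg Z_0+d-1$. Hence the pairs $(Z_0,\phi(\Sigma))$ are parametrized by finitely many Chow varieties. Resolve the geometric generic members, spread out, and use Noetherian induction. This gives a constant $C\geqslant1$, a resolution $\rho:Z\to Z_0$, a reduced simple normal crossing divisor $B=B_1+\cdots+B_r$ and an ample Cartier divisor $A$ on $Z$, such that
\begin{itemize}
\item $B$ contains every prime divisor that $\rho$ contracts or maps into $\phi(\Sigma)$;
\item $A\pm K_Z$ and all $A\pm B_j$ are ample;
\item $r\leqslant B\cdot A^{d-1}\leqslant C$ and $A\preceq C\rho^*\mathcal O(1)$.
\end{itemize}
By the first property, a prime divisor on $Z$ outside $B$ appears on $W$ with coefficient $0$ in $\Phi$. Replace $W$ by a higher resolution with a morphism $\psi:W\to Z$. Then
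$$P_Z:=\psi_*P_W=K_Z+B-\sum a_jB_j,\qquad\text{where }a_j=a(B_j;V,\Delta)>0.$$
Moreover $P_Z\succeq0$, and $P_Z\cdot A^{d-1}\leqslant C^{d-1}P_W\cdot H^{d-1}=O(\eps)$.

\smallskip
\emph{Step 3: rounding.}
Apply Lemma \ref{dirichlet} to the $a_j$ with $\eta=1/(2C)$. It gives $q=O(1)$ and integers $\ell_j$. Consider the integral divisor
$$G=q(K_Z+B)-\sum\ell_jB_j=qP_Z+\sum(qa_j-\ell_j)B_j.$$
Let $D$ be one of $A,K_Z,B_1,\ldots,B_r$. Since $A\pm D$ is nef, we have $|J\cdot D\cdot A^{d-2}|\leqslant J\cdot A^{d-1}$ for every $J\succeq0$. Therefore
$$|G\cdot D\cdot A^{d-2}|\leqslant qP_Z\cdot A^{d-1}+\eta B\cdot A^{d-1}\leqslant O(\eps)+\tfrac12.$$
Choose $\delta$ so that the right side is less than $1$ for $\eps<\delta$, and suppose that $\eps<\delta$. The integers on the left then vanish. Hence $G\cdot A^{d-1}=G^2\cdot A^{d-2}=0$, and $G\equiv0$ by the Hodge index theorem.

\smallskip
\emph{Step 4: the contradiction.}
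Let $E\subset W$ be the strict transform of any prime divisor on $V$. Its coefficient in $\Phi$ is $1-\frac1k$ for some integer $k\geqslant1$. The numbers $b_0=a(E;Z,B)$ and $b_j=\mult_E\psi^*B_j$ are non-negative integers. By \eqref{neg} we have $P_W\leqslant\psi^*P_Z$, which along $E$ says that
$$b_0+\sum a_jb_j\leqslant\frac1k.$$
As $\ell_j\leqslant(q+\frac12)a_j$, the integer $I=qb_0+\sum\ell_jb_j$ satisfies $kI\leqslant q+\frac12$. Hence $kI\leqslant q$. But $q/k-I$ is the coefficient of $E$ in $\psi^*G-qP_W$. So $p_*(\psi^*G-qP_W)$ is effective, and
$$0\leqslant(\psi^*G-qP_W)\cdot P_W^{d-1}=-qP^d<0.$$
This contradiction shows that $\eps\geqslant\delta$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{seshadri}
For every $d\geqslant1$ there is $c_d>0$ with the following property. Let $L$ be an ample $\Q$-divisor on a normal projective variety $V$ of dimension $d$. Suppose there are a projective resolution $p:W\to V$ and a standard divisor $\Gamma$ on $W$ with simple normal crossing support, such that $K_W+\Gamma$ is big and $p_*(K_W+\Gamma)\preceq L$. Then $\eps(L)\geqslant c_d$.
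\end{theorem}

\begin{proof}
By \cite[Corollary 1.1.1]{BCHM}, the klt pair of general type $(W,\Gamma)$ has a log canonical model $(V',\Delta')$. This pair is klt, $\Delta'$ is the push-forward of $\Gamma$ and so is standard, and $P=K_{V'}+\Delta'$ is ample. After pulling back to a common resolution we have $P\leqslant K_W+\Gamma$, and hence $P\preceq L$ by \eqref{neg}. By (S3), it suffices to bound $\eps=\eps(P)$ from below.

If $d=1$, then $\eps=\deg P$ is a positive number of the form $2g-2+\sum(1-\frac1{k_i})$, so Hurwitz's classical computation allows $c_1=\frac1{42}$. Let $d\geqslant2$, and put
$$c=\min\{c_1,\ldots,c_{d-1}\},\qquad t=2\eps,\qquad\theta=4\eps/c.$$
If $P^d\leqslant((2d)^d\theta)^d$, then Proposition \ref{round} with $\kappa=(4(2d)^d/c)^d$ gives $\eps\geqslant\delta$. Otherwise take $F\subset V'$ and $\lambda$ from Lemma \ref{gap}. By Lemma \ref{center}, the inductive hypothesis applies to $(2+\lambda)P|_{F^\nu}$. Thus
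$$c\leqslant(2+\lambda)\,\eps(P|_F)<(2+1/\theta)\,t=4\eps+c/2,$$
that is, $\eps>c/8$. We take $c_d=\min\{\delta,c/8\}$.
\end{proof}

\begin{corollary}\label{volume}
Let $(V,\Delta)$ be a projective log canonical pair of dimension $d$, with $K_V+\Delta$ ample and each coefficient of $\Delta$ equal to $1$ or of the form $1-\frac1k$. Then $(K_V+\Delta)^d\geqslant c_d^{\,d}$.
\end{corollary}

\begin{proof}
On a log resolution $p:W\to V$, let $\Gamma_\infty$ be the strict transform of $\Delta$ plus the reduced exceptional divisor. Then $K_W+\Gamma_\infty\geqslant p^*(K_V+\Delta)$ is big. Lower each coefficient $1$ of $\Gamma_\infty$ to $1-\frac1N$, obtaining a standard divisor $\Gamma$. For large $N$ the divisor $K_W+\Gamma$ is still big, and $p_*(K_W+\Gamma)\leqslant K_V+\Delta$. Apply Theorem \ref{seshadri} and (S1).
\end{proof}

\section{Local Case}\label{local}

It remains to carry out the reduction of \cite[Section 3]{Zha}. Of the formula for the volume proved there we need only one inequality, which we check directly. Theorem \ref{intro1} is the case $e=1$ of the next result, with $v_n=c_{n-1}^{\,n-1}$.

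\begin{theorem}\label{main}
Let $(X,0)$ be a normal isolated singularity of dimension $n\geqslant2$, and let $e$ be a positive integer such that $eK_X$ is Cartier. If $\VolB(X,0)>0$, then
$$\VolB(X,0)\geqslant c_{n-1}^{\,n-1}/e.$$
\end{theorem}

\begin{proof}
We may assume that $X\setminus\{0\}$ is smooth. By \cite[Theorem 1.1]{OX}, there is a unique projective birational morphism $f:Y\to X$ such that $(Y,E_f)$ is log canonical and $K_Y+E_f$ is $f$-ample. It is an isomorphism over $X\setminus\{0\}$.

In the notation of Section \ref{voldef}, we have $\mathbf N_Y\leqslant A_{Y/X}$, and hence $\mathbf N\leqslant\overline{A_{Y/X}}$. Since $A_{Y/X}$ is $f$-ample and lies over $0$, we may take every $C_i=\overline{A_{Y/X}}$ in the definition of the volume. This gives
$$\VolB(X,0)\geqslant-(A_{Y/X})^n=(-A_{Y/X})\cdot(K_Y+E_f)^{n-1}.$$
The divisor $-eA_{Y/X}$ is integral, and it is effective by the Negativity Lemma. It is not zero, since otherwise $X$ would be log canonical and its volume would vanish. So $-eA_{Y/X}\geqslant S$ for some component $S$ of $E_f$. By the $f$-ampleness of $K_Y+E_f$, adjunction \eqref{adj} and Corollary \ref{volume},
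$$e\VolB(X,0)\geqslant S\cdot(K_Y+E_f)^{n-1}=(K_{S^\nu}+\Delta)^{n-1}\geqslant c_{n-1}^{\,n-1},$$
as claimed.
\end{proof}

\end{document}
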